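\documentclass[letterpaper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}
\title{Stacks of semistable bundles are torsion free\\ exactly at the pretty good primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
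\maketitle

\begin{quote}{\small
\textbf{Abstract.}
By the work of Atiyah and Bott, the stack of semistable vector bundles on a Riemann surface has torsion free cohomology. We determine the torsion primes for every connected reductive structure group, every topological type and every positive genus: they are the primes that are not pretty good for the group. In genus one this answers, group by group, Gritschacher's question on torsion in the equivariant cohomology of spaces of commuting pairs.}
\end{quote}

Let $G$ be a compact connected Lie group and $\Sigma$ a closed Riemann surface. A single homotopy type is studied by algebraic geometers as the \emph{stack of semistable $G_\C$-bundles} on $\Sigma$ (see e.g.\ \cite{Ram75}, \cite{LR96}) and by gauge theorists as the \emph{minima of the Yang--Mills functional} modulo the gauge group \cite{AB83}. For flat bundles it is the Borel construction on a component of $\Hom(\pi_1\Sigma,G)$, which in genus one is the \emph{space of commuting pairs} (see \cite{AC07}, \cite{Bai07} and \cite{Gri26}).

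The rational Betti numbers are known for all $G$. For $G=U(n)$ the method of Atiyah and Bott works over every field and shows that there is no torsion. Gritschacher \cite{Gri26} has recently found the integral cohomology ring for commuting pairs in $U(n)$, and he leaves open whether torsion freeness extends to other groups. The nonequivariant homology, studied in \cite{KT24}, behaves differently and has torsion already for unitary groups.

One might expect the torsion primes to be those of the classifying space $BG$. Subsection~\ref{sec:evidence} explains why this is plausible, and how far the argument of Atiyah and Bott goes.

Theorem~\ref{theo:main} gives the actual answer. In positive genus there is $p$-torsion if and only if $\pi_1G$ has $p$-torsion, or $p$ divides the number of components of the center, or $p$ is a bad prime. In particular there is torsion for $SU(n)$ and $Sp(n)$, and $3$-torsion for $G_2$, none of which is visible in $BG$. Consequences for flat connections and for the Yang--Mills functional are drawn in Section~\ref{sec:flat}.

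\section{Bundles}

Throughout, $\Sigma$ has genus $g\geq1$ and $p$ is a prime. We fix a maximal torus $T\subseteq G$ with character lattice $\Lambda$, roots $\Phi\subseteq\Lambda$ and a system of simple roots. The center is $Z(G)$, with identity component $Z(G)^0$. The commutator subgroup is $G'$, and $\widetilde G$ is the universal cover of $G'$. The kernel of $\widetilde G\to G'$ is the torsion subgroup of $\pi_1G$.

A commutator $[a,b]$ depends only on the images of $a$ and $b$ in $G/Z(G)=\widetilde G/Z(\widetilde G)$, and so has a preferred lift to $\widetilde G$. This gives a conjugation equivariant map
$$\mu=\mu_G\colon G^{2g}\to\widetilde G,\qquad(a_1,b_1,\dots,a_g,b_g)\mapsto[a_1,b_1]\cdots[a_g,b_g].$$
Principal $G$-bundles on $\Sigma$ are classified topologically by elements $d\in\pi_1G$. Let $z_d$ be the image of $d$ in $\pi_1(G/Z(G))=Z(\widetilde G)$, and put
$$X_G^d=\mu^{-1}(z_d),\qquad\cM_G^d=EG\times_GX_G^d,\qquad\Bun_G^d=\Map(\Sigma,BG)_d.$$
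The space $X_G^d$ is nonempty, because every element of $\widetilde G$ is a commutator \cite{Got49}. It is a compact real algebraic set, hence a finite $G$-complex \cite{PS98}.

We write $P_k(Y)$ for the Poincar\'e series of a space $Y$ over a field $k$, and compare series coefficientwise. If $Y$ is of finite type, then $P_\Q(Y)\leq P_{\Fp}(Y)$, with equality if and only if $H^*(Y;\Z)$ has no $p$-torsion. In that case we say that $Y$ \emph{has no $p$-torsion}.

\subsubsection{The stratification}\label{sec:AB}

We use the following results of Atiyah and Bott \cite[\S\S2, 6 and 10]{AB83}. For the identification of the strata with spaces of representations, see also \cite{Ram75} and \cite{Rad92}.
\begin{enumerate}
\item The ring $H^*(\Bun_G^d;\Q)$ is generated by the K\"unneth components of the characteristic classes of the universal bundle, and
$$P_\Q(\Bun_G^d)=P_\Q(BG)\,P_\Q(G)^{2g}\,P_\Q(\Omega_0G).$$
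\item The space $\Bun_G^d$ is the homotopy orbit space of the gauge group acting on the space of connections, and the latter is stratified by Harder--Narasimhan type. The open stratum consists of the semistable bundles and has homotopy orbit space $\cM_G^d$.
\item Every other stratum has homotopy orbit space $\cM_L^e$, where $L\neq G$ is the centralizer of a subtorus of $T$ and $e\in\pi_1L$. Its normal bundle comes from an $L$-equivariant complex vector bundle of positive rank on $X_L^e$, on which $Z(L)$ acts through roots of $G$ that are not roots of $L$. Only finitely many strata have a given codimension.
\item The stratification is \emph{perfect} over $\Q$: the Thom--Gysin sequences obtained by adding the strata one at a time break up into short exact sequences. In particular, the restriction $H^*(\Bun_G^d;\Q)\to H^*(\cM_G^d;\Q)$ is onto.
\end{enumerate}

\subsubsection{Primes}\label{sec:primes}

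Following Herpel \cite[Definition 2.11]{Her13}, $p$ is \emph{pretty good} for $G$ if, for every subset $\Psi\subseteq\Phi$, neither $\Lambda/\Z\Psi$ nor $\Lambda^\vee/\Z\Psi^\vee$ has $p$-torsion. By \cite[Lemma 2.12]{Her13} this holds if and only if
\begin{enumerate}
\item[(a)] $\pi_1G$ has no $p$-torsion,
\item[(b)] $p$ does not divide the order of $\pi_0Z(G)$, and
\item[(c)] $p$ is good, that is, it divides no coefficient of the highest root of a simple factor.
\end{enumerate}
On the other hand, $p$ is a \emph{torsion prime} of $G$ if $G$, or equivalently $BG$, has $p$-torsion. By Borel \cite{Bor61}, this happens if and only if (a) fails or $p$ is listed below as a torsion prime of a factor of $\widetilde G$.
$$\begin{array}{l|cccccc}
&SU(n)&Sp(n)&Spin(n),\ n\geq7&G_2&F_4,E_6,E_7&E_8\\ \hline
\text{torsion primes}&\text{none}&\text{none}&2&2&2,3&2,3,5\\
\text{not pretty good}&p\mid n&2&2&2,3&2,3&2,3,5
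\end{array}$$
So a pretty good prime is never a torsion prime. Every prime is pretty good for $U(n)$.

\subsection{Torsion free?}\label{sec:evidence}

Two observations suggest that only the torsion primes of $G$ should matter.

\begin{ex}
The trivial representation is a fixed point of $X_G^0$, so $BG$ is a retract of $\cM_G^0$. Hence $\cM_G^0$ has $p$-torsion for every torsion prime $p$.
\end{ex}

\begin{ex}\label{ex:bun}
If $p$ is not a torsion prime, then $\Bun_G^d$ has no $p$-torsion. To see this, note that $\Bun_G^d$ fibers over $BG$ with fiber the based mapping space, and that restriction to the $1$-skeleton of $\Sigma$ makes the based mapping space a principal $\Omega_0G$-fibration over $G^{2g}$. The Serre spectral sequences give
$$P_{\Fp}(\Bun_G^d)\leq P_{\Fp}(BG)\,P_{\Fp}(G)^{2g}\,P_{\Fp}(\Omega_0G).$$
As $\Omega_0G$ has no torsion \cite{Bot56}, the right hand side equals $P_\Q(\Bun_G^d)$.
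\end{ex}

Passing from all bundles to the semistable ones requires control over Euler classes. The following lemma is well known; compare \cite[Proposition 13.4]{AB83} and \cite{Duf81}. We will use it both to exclude torsion and to produce it.

\begin{lemma}\label{lem:euler}
Let $K$ be a compact Lie group, $X$ a finite $K$-complex and $E\subseteq K$ a central elementary abelian $p$-subgroup acting trivially on $X$. If $V$ is an equivariant complex vector bundle on $X$ with $V^E=0$, then multiplication by the Euler class $e(V)$ is injective on $H_K^*(X;\Fp)$.
\end{lemma}
\begin{proof}
We may assume that $Y=EK\times_KX$ is connected. Multiplication $E\times K\to K$ induces a map $m\colon BE\times Y\to Y$ which restricts to the identity on $Y$, so $m^*$ is injective. Filter $H^*(BE;\Fp)\otimes H^*(Y;\Fp)$ by the degree in the second factor. The leading term of $m^*e(V)$ is $\prod c_1(\chi_i)\otimes1$, where the $\chi_i$ are the characters of $E$ on a fiber of $V$. They are nontrivial, so this product is a nonzero element of a polynomial ring over which $H^*(BE;\Fp)$ is free. Hence $m^*e(V)$ is not a zero divisor, and neither is $e(V)$.
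\end{proof}

The next proof is the one Atiyah and Bott give for $U(n)$, with attention paid to the prime.

\begin{prop}\label{prop:good}
If $p$ is pretty good for $G$, then the stratification of $\Bun_G^d$ is perfect over $\Fp$, and $\cM_G^d$ has no $p$-torsion.
\end{prop}
\begin{proof}
Consider a stratum $\cM_L^e$ with $L\neq G$. Let $\Psi$ be the set of roots of $L$, and let $E$ be the subgroup of elements of $Z(L)$ of order dividing $p$. The character group of $Z(L)$ is $\Lambda/\Z\Psi$, and a root $\alpha\notin\Psi$ has infinite order there, because $L$ is the centralizer of a torus. If $\alpha$ were trivial on $E$, then $\alpha=p\lambda$ in $\Lambda/\Z\Psi$, and $\lambda$ would have order $p$ in $\Lambda/(\Z\Psi+\Z\alpha)$. This is excluded, so Lemma~\ref{lem:euler} applies to the normal bundle, and the stratification is perfect over $\Fp$.

Thus, both for $k=\Q$ and for $k=\Fp$,
$$P_k(\cM_G^d)=P_k(\Bun_G^d)-\sum t^{2r}P_k(\cM_L^e),$$
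where the sum is over the other strata and $r$ is the complex codimension. The prime $p$ is pretty good for each $L$. By Example~\ref{ex:bun} and induction on $\dim G$, the right hand side is the same for the two fields.
\end{proof}

\section{The torsion}

When $p$ is not pretty good this proof breaks down, which does not by itself say anything about the open stratum. Nevertheless, the conclusion fails in every such case.

\begin{theo}\label{theo:main}
Let $G$ be a compact connected Lie group, let $d\in\pi_1G$ and let $\Sigma$ have genus $g\geq1$. Then $H^*(\cM_G^d;\Z)$ has $p$-torsion if and only if $p$ is not pretty good for $G$.
\end{theo}

In view of Proposition~\ref{prop:good}, we must find $p$-torsion in three situations:
\begin{enumerate}
\item $\pi_1G$ has $p$-torsion,
\item $p$ divides the order of $\pi_0Z(G)$, and
\item neither of these holds, but $p$ is bad.
\end{enumerate}
The first is visible in $H_1$ and is dealt with in Subsection~\ref{sec:pi1}. The second is the main case. For $g\geq2$ we find a class, supported at an irreducible representation, that contradicts Lemma~\ref{lem:euler} unless there is torsion (Subsection~\ref{sec:high}). For $g=1$ there need not be any irreducible representations, and we compare with unitary groups instead (Subsection~\ref{sec:one}). The third case is reduced to the second in Subsection~\ref{sec:bad}. This reduction and the argument in genus one both depend on Subsection~\ref{sec:cent}, which shows that absence of $p$-torsion is inherited by fixed points.

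\subsection{The fundamental group}\label{sec:pi1}

\begin{lemma}\label{lem:pi1}
If $\pi_1G$ has $p$-torsion, then so has $H^2(\cM_G^d;\Z)$.
\end{lemma}
\begin{proof}
Since $\pi_2G=0$, the map $BG\to K(\pi_1G,2)$ is $4$-connected, and so $\pi_1\Bun_G^d\cong H^1(\Sigma;\pi_1G)=(\pi_1G)^{2g}$. The unstable strata have real codimension at least $2$, so
$$H_1(\cM_G^d;\Z)\to H_1(\Bun_G^d;\Z)=(\pi_1G)^{2g}$$
is onto. By \ref{sec:AB}(4) its kernel is finite. Hence $H_1(\cM_G^d;\Z)$ has $p$-torsion, and the universal coefficient theorem finishes the proof.
\end{proof}

\subsection{Passing to centralizers}\label{sec:cent}

For $X$ a point, the following lemma is in the spirit of \cite{Bor61}. The reduction to tori by way of a unitary group is Quillen's \cite{Qui71}.

\begin{lemma}\label{lem:fixed}
Let $K$ be a compact Lie group, $X$ a finite $K$-complex and $s\in K$ an element of order $p$ with centralizer $K_s$. If $H_K^*(X;\Z)$ has no $p$-torsion, then neither has $H_{K_s}^*(X^s;\Z)$.
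\end{lemma}
\begin{proof}
We use coefficients in $\Z_{(p)}$. Assume first that $K$ is a torus. Let $\mathcal E\subseteq H^*(BK)$ be the multiplicative set generated by the classes $c_1(\chi)$ of the characters with $\chi(s)\neq1$. If a closed subgroup $J$ does not contain $s$, then one of these characters is trivial on $J$, and its Chern class annihilates $H_K^*(K/J)$. Induction over the cells of $X$ outside $X^s$ shows that
$$\mathcal E^{-1}H_K^*(X)\cong\mathcal E^{-1}M,\qquad\text{where }M=H_K^*(X^s).$$
So $\mathcal E^{-1}M$ is torsion free, and therefore so is $M/N$, where $N$ is the kernel of $M\to\mathcal E^{-1}M$.

Let $y\in N$. By Lemma~\ref{lem:euler} the elements of $\mathcal E$ act injectively on $H_K^*(X^s;\Fp)$, so $y$ reduces to zero mod $p$, that is, $y=py'$ with $y'\in M$. Since $M/N$ is torsion free, $y'\in N$. Thus $N=pN$. As $N$ is finitely generated over $\Z_{(p)}$ in each degree, $N=0$, and $M$ is torsion free.

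In general, embed $K$ in a unitary group $U$ so that $s$ lies in the diagonal torus $S$, and let $Y=U\times_KX$. This has the equivariant homotopy type of a finite $S$-complex. By the Leray--Hirsch theorem, $H_S^*(Y)$ is a free module over $H_U^*(Y)=H_K^*(X)$, hence torsion free. By the case of a torus, $H_S^*(Y^s)$ is torsion free. The centralizer $U_s$ is a product of unitary groups, so by Leray--Hirsch again $H_{U_s}^*(Y^s)$ embeds in $H_S^*(Y^s)$.

Finally, the compact orbit $U_s/K_s$ is open in the manifold $(U/K)^s$, since both have tangent space $\mathfrak u^s/\mathfrak k^s$ at the base point. The part of $Y^s$ lying over it is $U_s\times_{K_s}X^s$. Hence $H_{K_s}^*(X^s)$ is a direct summand of $H_{U_s}^*(Y^s)$.
\end{proof}

\begin{cor}\label{cor:cent}
Assume that $\cM_G^d$ has no $p$-torsion. Let $\alpha$ be a simple root whose coefficient in the highest root $\theta$ of its factor is divisible by $p$. Let $s\in T$ have order $p$, and assume that $\alpha(s)\neq1$ while $\beta(s)=1$ for all other simple roots $\beta$. Then the centralizer $L$ of $s$ is a connected proper subgroup of $G$, the order of $\pi_0Z(L)$ is divisible by $p$, and $\cM_L^e$ has no $p$-torsion for some $e\in\pi_1L$.
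\end{cor}
\begin{proof}
By Lemma~\ref{lem:pi1}, the kernel of $\widetilde G\to G'$ has order prime to $p$. If $x\in\widetilde G$ maps into $L$, then $sxs^{-1}=cx$ with $c$ in this kernel, and $s^p=1$ forces $c=1$. So $L$ is generated by $Z(G)^0$ and the image of the fixed group of an inner automorphism of $\widetilde G$. That fixed group is connected \cite{Bor61}, and hence so is $L$.

The roots of $L$ are those that are trivial on $s$. They do not include $\alpha$, but they include $\theta$ and all the other simple roots, so they have the same rational span as $\Phi$. Therefore $Z(L)^0=Z(G)^0$. As $s$ is central in $L$ but not in $G$, it has order $p$ in $\pi_0Z(L)$.

The inclusion $L'\subseteq G'$ lifts to a homomorphism $\iota\colon\widetilde L\to\widetilde G$ with finite kernel, and $\mu_G=\iota\mu_L$ on $L^{2g}$. So $(X_G^d)^s$ is the disjoint union of the spaces $\mu_L^{-1}(z)$ for $z$ in the finite set $\iota^{-1}(z_d)$. Represent $d$ by a cocharacter of $T$, and let $e$ be the class of that cocharacter in $\pi_1L$. Both $z_d$ and $z_e$ are obtained by projecting the cocharacter along the Lie algebra of $Z(G)^0=Z(L)^0$ and exponentiating, so $\iota(z_e)=z_d$. Thus $X_L^e$ is open and closed in $(X_G^d)^s$, and Lemma~\ref{lem:fixed} applies.
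\end{proof}

\subsection{The center in genus at least two}\label{sec:high}

Let $K=G/Z(G)$. We first show that the rational class dual to a free $K$-orbit in $X_G^d$ is nonzero, although $X_G^d$ may be singular. As in the study of pairings on singular quotients \cite{JKKW03}, we detect it by integrating over a nearby regular level.

\begin{lemma}\label{lem:point}
If $g\geq2$, there is a nonzero class $u\in H_K^*(X_G^d;\Q)$ which is annihilated by $H^{>0}(BK;\Q)$.
\end{lemma}
\begin{proof}
Coefficients are rational. Recall from \cite[\S3.7]{Gol84} that $\mu$ is a submersion at a point if and only if the stabilizer of that point in $K$ is finite. Choose $a_1,b_1$ generating a dense subgroup of $G$, and then $a_2,b_2$ with $[a_2,b_2]=[a_1,b_1]^{-1}z_d$. The point $x=(a_1,b_1,a_2,b_2,1,\dots,1)$ lies in $X_G^d$ and has trivial stabilizer in $K$.

Let $B\subseteq\widetilde G$ be a small invariant open ball around $z_d$, and let $\sigma\colon B\to G^{2g}$ be a smooth section of $\mu$ with $\sigma(z_d)=x$. The map
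$$j\colon K\times B\to\mu^{-1}(B),\qquad j(k,b)=k\cdot\sigma(k^{-1}\cdot b)$$
is equivariant for the diagonal action and satisfies $\mu j(k,b)=b$. Since $j(-,z_d)$ is an embedding of the compact manifold $K$, so is every $j(-,b)$ when $B$ is small enough. Then $j$ is a closed embedding of oriented manifolds, and we let
$$u_B=j_!(1)\in H_K^*(\mu^{-1}(B))$$
be its dual class. The action on $K\times B$ is free with contractible quotient, so by the projection formula $u_B$ is annihilated by $H^{>0}(BK)$.

The classes $u_B$ are compatible as $B$ shrinks; let $u$ be their restriction to $X_G^d$. The sets $\mu^{-1}(B)$ form a basis of neighborhoods of $X_G^d$, so $H_K^*(X_G^d)=\varinjlim H_K^*(\mu^{-1}(B))$. It is therefore enough to show that each $u_B$ is nonzero.

Let $b\in B$ be a regular value of $\mu$, and let $S\subseteq K$ be a maximal torus fixing $b$. Then $F=\mu^{-1}(b)$ is a closed oriented manifold on which $S$ acts with finite stabilizers. The map $j$ is transverse to $F$ and $j^{-1}(F)=K\times\{b\}$. So in $H_S^*(F)=H^*(S\backslash F)$ the class $u_B$ becomes the Poincar\'e dual of the flag manifold $S\backslash K$ in the closed oriented orbifold $S\backslash F$. The product $w\in H^*(BS)$ of the positive roots restricts to the Euler class of the flag manifold, and so
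$$\int_{S\backslash F}w\,u_B=\pm\int_{S\backslash K}w\neq0.\qedhere$$
\end{proof}

\begin{prop}\label{prop:high}
If $g\geq2$ and $p$ divides the order of $\pi_0Z(G)$, then $\cM_G^d$ has $p$-torsion.
\end{prop}
\begin{proof}
Since $Z(G)\cong Z(G)^0\times\pi_0Z(G)$, there is a central element $s$ of order $p$ outside $Z(G)^0$. Choose an irreducible complex representation $V$ of $G/Z(G)^0$ on which $s$ acts nontrivially, hence by a scalar different from $1$. By Lemma~\ref{lem:euler}, $e(V)$ acts injectively on $H^*(\cM_G^d;\Fp)$.

The maps $G\to K\times G/G'$ and $G/Z(G)^0\to K$ are finite coverings. The first shows that
$$H^*(\cM_G^d;\Q)=H_K^*(X_G^d;\Q)\otimes H^*(B(G/G');\Q),$$
and the second that, rationally, $e(V)$ comes from $H^{>0}(BK;\Q)$. So the class $u$ of Lemma~\ref{lem:point} is a nonzero element of $H^*(\cM_G^d;\Q)$ with $e(V)u=0$.

If $\cM_G^d$ had no $p$-torsion, then $H^*(\cM_G^d;\Z_{(p)})$ would be a lattice in the rational cohomology. Some rational multiple of $u$ would lie in this lattice without being divisible by $p$. Its reduction mod $p$ would be nonzero and annihilated by $e(V)$, which is impossible.
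\end{proof}

\subsection{The center in genus one}\label{sec:one}

In this subsection $g=1$. We begin with a zero divisor for the unitary groups.

\begin{lemma}\label{lem:unitary}
If $p$ divides $n$, then for every $d\in\Z$ there is a nonzero class $u\in H^*(\cM_{U(n)}^d;\Fp)$ with $c_1u=0$.
\end{lemma}
\begin{proof}
We replace $\cM_{U(n)}^d$ by the stack $\cS$ of semistable bundles of rank $n$ and degree $d$ on $\Sigma$. Then $c_1$ is the first Chern class of the universal bundle restricted to the base point of $\Sigma$. Let $h=\gcd(n,d)$, and let $A$ be the elliptic curve parametrizing stable bundles of rank $n/h$ and degree $d/h$. The Fourier--Mukai form of Atiyah's classification (\cite{Ati57}, \cite[Chapter 14]{Pol03}) identifies $\cS$ with the stack of coherent sheaves of length $h$ on $A$, in such a way that the structure sheaf of a point gives the corresponding stable bundle.

The support map $q\colon\cS\to\Sym^hA$ has the section $D\mapsto\mathcal O_D$. Hence the pullback $u\in H^{2h}(\cS;\Z)$ of the class of a point in the smooth projective variety $\Sym^hA$ is nonzero mod $p$.

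Over the reduced divisors $q$ is smooth, and the bundle over $x_1+\dots+x_h$ is the direct sum of $h$ distinct stable bundles. An ordered tuple $x=(x_1,\dots,x_h)$ of distinct points thus identifies the corresponding fiber of $q$ with $B(\C^\times)^h$, and gives a Gysin map
$$i_x\colon\Z[t_1,\dots,t_h]\to H^{*+2h}(\cS;\Z)\qquad\text{with }i_x(1)=u.$$
The space of such tuples is connected, so $i_x$ does not depend on $x$. Reordering $x$ permutes the $t_j$, so $i_x(t_1)=\dots=i_x(t_h)$. The $j$th factor of $(\C^\times)^h$ scales a summand of rank $n/h$, and the projection formula gives
$$c_1u=\frac nh\,i_x(t_1+\dots+t_h)=n\,i_x(t_1).$$
This vanishes mod $p$.
\end{proof}

We also need to change the group by an isogeny. Let $N\subseteq Z(G)$ be finite of order prime to $p$, and write $d$ also for the image of $d$ in $\pi_1(G/N)$. Then $X_G^d\to X_{G/N}^d$ is an equivariant covering with group $N^2$, so with coefficients in $\Z_{(p)}$ or $\Fp$ we have
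\begin{equation}\label{eq:isogeny}
H^*(\cM_{G/N}^d)\cong H^*(\cM_G^d)^{N^2}.
\end{equation}
If $N\subseteq Z(G)^0$, then $N^2$ acts through a connected group, and so trivially on cohomology.

\begin{prop}\label{prop:one}
If $g=1$ and $p$ divides the order of $\pi_0Z(G)$, then $\cM_G^d$ has $p$-torsion.
\end{prop}
\begin{proof}
Let $(G,d)$ be a counterexample with $\dim G$ as small as possible.

\emph{Step 1: reduction to type $A$.} Suppose that some simple factor of $\widetilde G$ is not special unitary and has center of order divisible by $p$. Then either $p=2$, or $p=3$ and the factor is $E_6$. Let $\theta$ be the highest root of this factor. We claim that there is a simple root $\alpha$ which has coefficient $p$ in $\theta$ and whose fundamental coweight lies in the coroot lattice (see the tables in \cite{Bou68}). Outside type $A$ the coroot $\theta^\vee$ is a fundamental coweight, and the corresponding coefficient is $\langle\theta,\theta^\vee\rangle=2$; this covers $p=2$. For $E_6$ and $p=3$, take the branch node.

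Evaluating this coweight at a primitive $p$th root of unity gives an element $s$ as in Corollary~\ref{cor:cent}, and hence a counterexample of smaller dimension. So there is no such factor.

By Lemma~\ref{lem:pi1}, the kernel of $\widetilde G\to G'$ has order prime to $p$. Divide $G$ by the prime-to-$p$ part of $Z(G')$; by \eqref{eq:isogeny} we still have a counterexample. The factors of $\widetilde G$ with center of order prime to $p$ now have centerless images, and these are direct factors of $G$. Since $\cM$ takes products of groups to products of nonempty spaces, minimality shows that there are none. We may therefore assume that
$$G'=\prod_{i=1}^kSU(n_i)/N_i,$$
where $p$ divides every $n_i$ and $N_i$ is central of order prime to $p$.

\emph{Step 2: enlarging the center.} Put $C=G/G'$ and
$$\Gamma=\prod_{i=1}^kU(n_i)/N_i\times C.$$
The map $G'\to U(n_i)/N_i$ sends $G'\cap Z(G)^0$ to the central circle. Extending this character to $Z(G)^0$, we extend the map to $G=G'\cdot Z(G)^0$. Together with the projection to $C$, these maps embed $G$ in $\Gamma$, with $G'=\Gamma'$. The quotient $D=\Gamma/G$ is a torus, and the torus $Z(\Gamma)$ maps onto $D$ with kernel $Z(G)$.

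The character group of $Z(G)$ has $p$-torsion. So there is a character $\chi$ of $D$ which is not divisible by $p$, but whose pullback to $Z(\Gamma)$ is. As a character of $\Gamma$ it has the form $\sum a_i\det_i+\chi_C$, where $\chi_C$ is a character of $C$. Since $C$ is a direct factor of $Z(\Gamma)$, the character $\chi_C$ is divisible by $p$.

By \eqref{eq:isogeny} and the K\"unneth formula, for suitable degrees $d_i$,
$$H^*(\cM_\Gamma^d;\Fp)\cong\bigotimes_{i=1}^kH^*(\cM_{U(n_i)}^{d_i};\Fp)\otimes H^*(C^2\times BC;\Fp).$$
Let $u_i$ be the class given by Lemma~\ref{lem:unitary} in the $i$th factor. Then $u_1\otimes\dots\otimes u_k\otimes1$ is nonzero, and it is annihilated by the nonzero element $c_1(\chi)$ of the polynomial ring $H^*(BD;\Fp)$. Hence $H^*(\cM_\Gamma^d;\Fp)$ is \emph{not} free over $H^*(BD;\Fp)$.

\emph{Step 3: comparing Poincar\'e series.} The group $Z(\Gamma)^2$ acts on $X_\Gamma^d$ by multiplication, commuting with conjugation, and it acts transitively on $D^2$. So $X_\Gamma^d\to D^2$ is an equivariant fiber bundle with fiber $X_G^d$. With $Y=EG\times_GX_\Gamma^d$ we get fiber sequences
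$$\cM_G^d\to Y\to D^2,\qquad Y\to\cM_\Gamma^d\to BD,\qquad\cM_G^d\to\cM_\Gamma^d\to D^2\times BD.$$
Since $H^*(B\Gamma;\Q)\to H^*(BG;\Q)$ is onto, \ref{sec:AB}(1) and (4) show that $H^*(\Bun_\Gamma^d;\Q)$ maps onto $H^*(\cM_G^d;\Q)$. This map factors through $H^*(\cM_\Gamma^d;\Q)$, so the Leray--Hirsch theorem applies rationally to the third sequence. Using the first two sequences and the assumption that $\cM_G^d$ has no $p$-torsion, we find
\begin{align*}
P_\Q(\cM_\Gamma^d)\leq P_{\Fp}(\cM_\Gamma^d)&\leq P_{\Fp}(Y)\,P_{\Fp}(BD)\\
&\leq P_{\Fp}(\cM_G^d)\,P_{\Fp}(D^2\times BD)\\
&=P_\Q(\cM_G^d)\,P_\Q(D^2\times BD)=P_\Q(\cM_\Gamma^d).
\end{align*}
The inequality in the second line holds regardless of monodromy, because a torus has a cell structure in which the numbers of cells are the Betti numbers.

So equality holds throughout, and the mod $p$ Serre spectral sequence of $\cM_\Gamma^d\to BD$ collapses. This makes $H^*(\cM_\Gamma^d;\Fp)$ free over $H^*(BD;\Fp)$, contradicting Step 2.
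\end{proof}

\subsection{Bad primes}\label{sec:bad}

It remains to consider, for any $g\geq1$, a bad prime $p$ for which conditions (a) and (b) of \ref{sec:primes} hold. Choose a simple root $\alpha$ whose coefficient in the highest root of its factor is divisible by $p$. Condition (b) says that $\Lambda/\Z\Phi$ has no $p$-torsion, so the simple roots are linearly independent in $\Lambda/p\Lambda$. Hence there is an element $s\in T$ of order $p$ on which $\alpha$ is nontrivial and all other simple roots are trivial.

If $\cM_G^d$ had no $p$-torsion, Corollary~\ref{cor:cent} would give a connected group $L$, with $\pi_0Z(L)$ of order divisible by $p$, such that some $\cM_L^e$ has no $p$-torsion. This is ruled out by Propositions~\ref{prop:high} and~\ref{prop:one}. Theorem~\ref{theo:main} is proved.\qed

\section{Flat connections}\label{sec:flat}

The space $\Hom(\pi_1\Sigma,G)$ is the disjoint union of the $X_G^d$, with $d$ running through the torsion subgroup of $\pi_1G$. Conditions (a), (b) and (c) hold for all primes precisely when $G'$ is simply connected, $Z(G)$ is connected and all simple factors are of type $A$. We obtain the following, which for $g=1$ answers the question in \cite{Gri26}.

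\begin{cor}
For $g\geq1$, the ring $H_G^*(\Hom(\pi_1\Sigma,G);\Z)$ has $p$-torsion if and only if $p$ is not pretty good for $G$. It is torsion free if and only if $G$ has connected center and $G'$ is a product of special unitary groups.
\end{cor}

By the theorem of Pettet and Souto \cite{PS13}, the same holds for $H_{G_\C}^*(\Hom(\Z^2,G_\C);\Z)$. Note also that the definition of a pretty good prime is symmetric in roots and coroots. So $G$ and its Langlands dual give rise to torsion at the same primes, which is false for their classifying spaces.

The theorem also shows that the hypothesis of Proposition~\ref{prop:good} is needed for the Morse theory of the Yang--Mills functional.

\begin{cor}
Let $g\geq1$, and assume that $p$ is not a torsion prime of $G$. The following are equivalent:
\begin{enumerate}
\item $p$ is pretty good for $G$;
\item the stratification of $\Bun_G^d$ is perfect over $\Fp$;
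\item the restriction $H^*(\Bun_G^d;\Fp)\to H^*(\cM_G^d;\Fp)$ is onto.
\end{enumerate}
\end{cor}
\begin{proof}
Proposition~\ref{prop:good} shows that (1) implies (2), and (2) clearly implies (3). Assume (3). By Example~\ref{ex:bun}, every mod $p$ class on $\Bun_G^d$ lifts to an integral class, and so the same is true on $\cM_G^d$. Hence $\cM_G^d$ has no $p$-torsion, and (1) follows from Theorem~\ref{theo:main}.
\end{proof}

\begin{remark}
Our proofs establish that torsion is present, but do not determine its order. We do not know whether the $p$-primary torsion of $H^*(\cM_G^d;\Z)$ has an exponent that is independent of the genus.
\end{remark}

\begin{thebibliography}{JKKW03}
\small
\bibitem[AB83]{AB83} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.
\bibitem[AC07]{AC07} A.~Adem and F.~R. Cohen, \emph{Commuting elements and spaces of homomorphisms}, Math. Ann. \textbf{338} (2007), 587--626.
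\bibitem[Ati57]{Ati57} M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.
\bibitem[Bai07]{Bai07} T.~J. Baird, \emph{Cohomology of the space of commuting $n$-tuples in a compact Lie group}, Algebr. Geom. Topol. \textbf{7} (2007), 737--754.
\bibitem[Bor61]{Bor61} A.~Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. (2) \textbf{13} (1961), 216--240.
\bibitem[Bot56]{Bot56} R.~Bott, \emph{An application of the Morse theory to the topology of Lie-groups}, Bull. Soc. Math. France \textbf{84} (1956), 251--281.
\bibitem[Bou68]{Bou68} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.
\bibitem[Duf81]{Duf81} J.~Duflot, \emph{Depth and equivariant cohomology}, Comment. Math. Helv. \textbf{56} (1981), 627--637.
\bibitem[Gol84]{Gol84} W.~M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.
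\bibitem[Got49]{Got49} M.~Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan \textbf{1} (1949), 270--272.
\bibitem[Gri26]{Gri26} S.~Gritschacher, \emph{The equivariant cohomology ring of the representation variety $\Hom(\Z^2,\mathrm{GL}_n(\C))$}, arXiv:2601.00683, 2026.
\bibitem[Her13]{Her13} S.~Herpel, \emph{On the smoothness of centralizers in reductive groups}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3753--3774.
\bibitem[JKKW03]{JKKW03} L.~C. Jeffrey, Y.-H. Kiem, F.~Kirwan and J.~Woolf, \emph{Cohomology pairings on singular quotients in geometric invariant theory}, Transform. Groups \textbf{8} (2003), 217--259.
\bibitem[KT24]{KT24} D.~Kishimoto and M.~Takeda, \emph{Torsion in the space of commuting elements in a Lie group}, Canad. J. Math. \textbf{76} (2024).
\bibitem[LR96]{LR96} G.~Laumon and M.~Rapoport, \emph{The Langlands lemma and the Betti numbers of stacks of $G$-bundles on a curve}, Internat. J. Math. \textbf{7} (1996), 29--45.
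\bibitem[Pol03]{Pol03} A.~Polishchuk, \emph{Abelian varieties, theta functions and the Fourier transform}, Cambridge University Press, 2003.
\bibitem[PS98]{PS98} D.~H. Park and D.~Y. Suh, \emph{Semialgebraic $G$ CW complex structure of semialgebraic $G$ spaces}, J. Korean Math. Soc. \textbf{35} (1998), 371--386.
\bibitem[PS13]{PS13} A.~Pettet and J.~Souto, \emph{Commuting tuples in reductive groups and their maximal compact subgroups}, Geom. Topol. \textbf{17} (2013), 2513--2593.
\bibitem[Qui71]{Qui71} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring. I}, Ann. of Math. (2) \textbf{94} (1971), 549--572.
\bibitem[Rad92]{Rad92} J.~R\aa de, \emph{On the Yang--Mills heat equation in two and three dimensions}, J. Reine Angew. Math. \textbf{431} (1992), 123--163.
\bibitem[Ram75]{Ram75} A.~Ramanathan, \emph{Stable principal bundles on a compact Riemann surface}, Math. Ann. \textbf{213} (1975), 129--152.
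\end{thebibliography}
\end{document}
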